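\documentclass[10pt]{article}
\usepackage[left=28mm,right=28mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\rigdim}{\operatorname{rigdim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\pri}{\mathfrak{p}}
\newcommand{\qri}{\mathfrak{q}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
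\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{On covers in families, ordinary characters and rigidity dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rigidity dimension of a finite-dimensional algebra $B$ is the supremum of the dominant dimensions of its resolutions by algebras of finite global dimension. We study how resolutions vary with $B$.

A resolution of dominant dimension at least four extends uniquely to every deformation of $B$. All fibres of the extension are split and have the same number of simple modules. We deduce that having rigidity dimension at least $n$ is an open condition for every $n\geq4$. It follows that rigidity dimension is finite for all non-semisimple algebras over algebraically closed fields if and only if it is bounded on them by a function of the vector space dimension. This can be tested over the algebraic closures of finite fields. We do not decide whether such a bound exists.

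As an application, a $p$-block of a finite group has rigidity dimension at most three unless all its irreducible characters are $p$-rational, and this bound is attained. We also show that a $0$-faithful quasi-hereditary cover with duality of a symmetric algebra becomes $1$-faithful over every generically semisimple one-parameter deformation.
\end{abstract}

\section{Introduction}

The Schur algebra has finite global dimension, and it agrees with the group algebra of the symmetric group in a range of cohomological degrees. One would like to know which other algebras have such a partner, and how long the range can be.

\paragraph*{General setup} Let $B$ be a finite-dimensional algebra over an algebraically closed field $k$. The covers of $B$ in the sense of Rouquier \cite{Ro} are the algebras $A=\End_B(M)^{op}$ with $M$ a generator. The Hemmer--Nakano dimension of the projective $A$-modules is the supremum of the integers $n$ such that $\Ext^i_B(M,M)=0$ for $1\leq i\leq n$. If $M$ is also a cogenerator and $\gldim A<\infty$, we call $A$ a \emph{resolution} of $B$, and this supremum is $\domdim A-2$. Chen, Fang, Kerner, Koenig and Yamagata \cite{CFKKY} defined the \emph{rigidity dimension} $\rigdim B$ as the supremum of the dominant dimensions of all resolutions of $B$.

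\paragraph*{Integral setup} Rouquier \cite{Ro} and Cruz \cite{Cr} showed that the quality of a cover can improve when the field is replaced by a regular ring. Their results start from a cover which is already defined over that ring. Cruz asks whether the classical covers admit such lifts with higher quality, and he treats Schur algebras, $q$-Schur algebras and blocks of category $\mathcal O$ individually.

\paragraph*{The finiteness problem} Cruz also proves that the faithfulness of a split quasi-hereditary cover which is not an equivalence is bounded by the number of simple $B$-modules. He contrasts this with the open problem of whether $\rigdim B$ is finite for every non-semisimple $B$. In \cite{CFKKY}, finiteness is proved when $\Ext_B^{>0}(DB,B)\neq0$, and when Hochschild cohomology has a non-nilpotent class of positive degree. For a non-semisimple group algebra this gives $\rigdim kG\leq|G|$. The general case is derived there from conjectures of Tachikawa and Yamagata. Counterexamples to the Nakayama and Tachikawa conjectures have since been announced (see \cite{OAI}, together with \cite{EM}), so unconditional methods are needed.

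\paragraph*{List of questions} We address the following.
\begin{enumerate}[(1)]\itshape
\item When does a cover of $B$ extend to a given deformation of $B$?
\item What does the existence of a good resolution say about $B$?
\item If rigidity dimension is always finite, which invariants of $B$ bound it?
\end{enumerate}

\paragraph*{Contributions} Our first result concerns Questions (1) and (2). Deformations are taken over complete local Noetherian rings with residue field $k$, of equal or mixed characteristic.

\begin{thmintro}[\ref{lifting} and \ref{fibres}]
Let $A=\End_B(M)^{op}$ be a resolution of $B$ with $\domdim A\geq4$, and let $\cB$ be a deformation of $B$ over $R$. Then $M$ lifts uniquely to a $\cB$-lattice $\cM$. For every homomorphism from $R$ to a field $F$, the following hold.
\begin{enumerate}[(i)]
\item The endomorphism algebra of $F\otimes_R\cM$ has global dimension at most $\gldim A$ and dominant dimension at least $\domdim A$. It has as many simple modules as $A$.
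\item The algebra $F\otimes_R\cB$ is split over $F$.
\item If $F\otimes_R\cB$ is semisimple, then the lifts of the indecomposable summands of $M$ give a basis of its Grothendieck group.
\end{enumerate}
\end{thmintro}

So a single deformation with a non-split fibre forces $\rigdim B\leq3$. Our second result answers Question (3).

\begin{thmintro}[\ref{open} and \ref{uniform}]
For $n\geq4$, the locus where $\rigdim\geq n$ is open in every family of algebras over a commutative Noetherian ring. For each $d$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every non-semisimple algebra of dimension $d$ over an algebraically closed field has finite rigidity dimension.
\item There is a single bound for the rigidity dimensions of all these algebras.
\item There is a single bound for those among them whose ground field is $\overline{\mathbb F}_p$ for some prime $p$.
\end{enumerate}
\end{thmintro}

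This is a reduction of the finiteness problem and not a solution. It shows that, to disprove finiteness, it suffices to find non-semisimple algebras of bounded dimension and unbounded rigidity dimension, even over fields of varying characteristic.

\paragraph*{Applications for finite groups} Write $\mathsf k(B)$ and $\ell(B)$ for the numbers of ordinary and modular irreducible characters of a block $B$.

\begin{thmintro}[\ref{blocks}]
Let $B$ be a $p$-block of a finite group $G$ with defect group $Q\neq1$, and suppose that $\rigdim B\geq4$. Then every irreducible character of $B$ is $p$-rational, and every $u\in Q$ is conjugate in $G$ to all generators of $\langle u\rangle$. Every resolution of dominant dimension at least four has exactly $\mathsf k(B)$ simple modules. Moreover, $\mathsf k(B)-\ell(B)\geq2$ unless $Q$ is cyclic or generalised quaternion.
\end{thmintro}

For example, the bound $|G|$ can be replaced by $3$ for all groups of odd order. In Theorem \ref{qh} we apply the first result to quasi-hereditary covers.

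\paragraph*{Strategy and earlier work} The lifting of modules without second self-extensions is classical \cite{Gr}; see \cite{Gn} for a recent treatment. The closest earlier work known to us is that of Kringeland \cite{Kr}. He studies cluster tilting modules for blocks by lifting them to an order and comparing homomorphism spaces with those over the fraction field. Section \ref{secfibres} follows the same plan. It uses only finiteness of global dimension, so it needs neither maximality of $M$, nor self-injectivity of $B$, nor semisimplicity of the fibre. The passage from openness to a uniform bound is modelled on Schofield's bound for global dimension \cite{Sch}.

\paragraph*{Structure of the paper} Section \ref{secprelim} fixes notation. Section \ref{seclift} lifts covers, and Section \ref{secfibres} describes the fibres of the lift. Section \ref{secopen} treats rigidity dimension in families. The applications are in Section \ref{secapp}.

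\section{Preliminaries}\label{secprelim}

Throughout, $k$ is an algebraically closed field. Algebras over fields are finite-dimensional, and modules are finitely generated left modules. We write $D$ for the linear dual over the ground ring. An algebra over a field $F$ is \textbf{split} if every simple module has endomorphism ring $F$.

\subsection{Covers and resolutions}

A $B$-module $M$ is \textbf{$n$-rigid} if $\Ext^i_B(M,M)=0$ for $1\leq i\leq n$. A generator $M$ defines the cover $(A,P)$ with $A=\End_B(M)^{op}$ and $P=\Hom_B(M,B)$. If $M$ is a generator-cogenerator, then $\domdim A\geq n+2$ if and only if $M$ is $n$-rigid \cite[Lemma 3]{Mu}. Thus $\rigdim B\geq n+2$ means that $B$ has an $n$-rigid generator-cogenerator whose endomorphism algebra has finite global dimension. Semisimple algebras have infinite rigidity dimension.

We use three standard facts.
\begin{enumerate}[(F1)]
\item If an algebra $E$ over a field has a resolution of length $g$ by projective bimodules, then $\gldim E\leq g$. Indeed, tensoring it with a module gives a projective resolution of that module.
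\item If $A$ is a $k$-algebra, then its projective dimension as a bimodule equals $\gldim A$ \cite{Ha}.
\item If $A$ is a $k$-algebra of finite global dimension, then its Cartan matrix has determinant $\pm1$ \cite{Ei}.
\end{enumerate}

\subsection{Deformations}

A \textbf{family of algebras} over a commutative Noetherian ring $R$ is an $R$-algebra $\cB$ which is free of finite rank over $R$. A \textbf{lattice} is a $\cB$-module which is free of finite rank over $R$. For a commutative $R$-algebra $S$ we abbreviate $S\otimes_R\cX$ to $S\cX$. A \textbf{deformation} of $B$ is a family $\cB$ over a complete local ring $(R,\mi)$ with residue field $k$, together with an isomorphism $k\cB\simeq B$.

\begin{Lemma}\label{basechange}
Let $\cB$ be a deformation of $B$ over $R$, and let $n\geq1$. Let $\cX,\cY$ be lattices with $\Ext_B^i(k\cX,k\cY)=0$ for $1\leq i\leq n$. Then $\Hom_\cB(\cX,\cY)$ is free over $R$, and for every commutative $R$-algebra $S$,
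\[
S\otimes_R\Hom_\cB(\cX,\cY)\simeq\Hom_{S\cB}(S\cX,S\cY),\qquad \Ext^i_{S\cB}(S\cX,S\cY)=0\quad(1\leq i\leq n).
\]
\end{Lemma}
\begin{proof}
Resolve $\cX$ by finitely generated free $\cB$-modules. The resolution splits over $R$, so it stays exact under base change. Applying $\Hom_\cB(-,\cY)$ gives a complex $C$ of finitely generated free $R$-modules in non-negative degrees, and $SC$ computes $\Ext^*_{S\cB}(S\cX,S\cY)$.

Since $R$ is local, $C$ is the direct sum of a contractible complex and a complex $N$ of free modules whose differentials have entries in $\mi$. The rank of $N^i$ is $\dim_k\Ext^i_B(k\cX,k\cY)$, so $N^1=\dots=N^n=0$. Hence $H^0(SC)=SN^0$ and $H^i(SC)=0$ for $1\leq i\leq n$.
\end{proof}

\section{Lifting covers}\label{seclift}

\begin{Theorem}\label{lifting}
Let $\cB$ be a deformation of $B$ over $R$. Let $M$ be an $n$-rigid $B$-module with $n\geq2$, and put $A=\End_B(M)^{op}$.
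\begin{enumerate}[(a)]
\item There is a lattice $\cM$ with $k\cM\simeq M$, and it is unique up to isomorphism.
\item The algebra $\cA=\End_\cB(\cM)^{op}$ is a deformation of $A$. For every commutative $R$-algebra $S$, the module $S\cM$ is $n$-rigid and $S\cA\simeq\End_{S\cB}(S\cM)^{op}$.
\item If $M$ is a generator, then $\cB\in\add\cM$. If $M$ is a cogenerator, then $D\cB\in\add\cM$.
\item Suppose that $g=\gldim A$ is finite. Let $\varepsilon_1,\dots,\varepsilon_s\in\cA$ be idempotents such that the modules $A\varepsilon_i$ represent the isomorphism classes of indecomposable projective $A$-modules. Then $\cA$ has a bimodule resolution of length $g$ whose terms are finite direct sums of bimodules $\cA\varepsilon_i\otimes_R\varepsilon_j\cA$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) Put $m=\dim M$. Suppose that the action of $B$ has been lifted to an $R$-algebra homomorphism $\rho_j\colon\cB\to M_m(R/\mi^j)$. As $\cB$ is free over $R$, we can lift $\rho_j$ to an $R$-linear map $\sigma\colon\cB\to M_m(R/\mi^{j+1})$. The expression $\sigma(a)\sigma(b)-\sigma(ab)$ lies in $(\mi^j/\mi^{j+1})\otimes_k\End_k(M)$ and depends only on the images of $a,b$ in $B$. By associativity it is a Hochschild $2$-cocycle. Its class lies in
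\[
(\mi^j/\mi^{j+1})\otimes_k H^2(B,\End_k(M))=(\mi^j/\mi^{j+1})\otimes_k\Ext^2_B(M,M)=0.
\]
So $\sigma$ can be corrected by a $1$-cochain to a multiplicative lift $\rho_{j+1}$. This lift is unital, because $\rho_{j+1}(1)$ is an idempotent congruent to $1$. The limit of the $\rho_j$ defines $\cM$.

If $\cM'$ is another lift, Lemma \ref{basechange} lifts an isomorphism $k\cM\to k\cM'$ to a homomorphism. This is an isomorphism by Nakayama's lemma.

(b) This is Lemma \ref{basechange} with $\cX=\cY=\cM$.

(c) Let $\cX$ be $\cB$ or $D\cB$, and suppose that $k\cX\in\add M$. Choose maps $k\cX\to M^r\to k\cX$ composing to the identity. There are no first extensions between modules in $\add M$, so both maps lift by Lemma \ref{basechange}. The composite of the lifts is an automorphism of $\cX$.

(d) Since $R$ is complete, idempotents lift, so the $\varepsilon_i$ exist and $\cA\otimes_R\cA^{op}$ is semiperfect. Since $k$ is algebraically closed, its indecomposable projective modules are the $\cA\varepsilon_i\otimes_R\varepsilon_j\cA$. The minimal projective bimodule resolution of $\cA$ splits over $R$. Its reduction modulo $\mi$ is therefore exact, and it is the minimal bimodule resolution of $A$. By (F2) and Nakayama's lemma, it has length $g$.
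\end{proof}

\begin{Remark}
If $M$ is a $2$-rigid generator, every deformation $\cA'$ of $A$ arises in this way. Lift $P$ to a projective $\cA'$-module $\cP$, and put $\cB=\End_{\cA'}(\cP)^{op}$ and $\cM=\Hom_{\cA'}(\cP,\cA')$. By (b), the map $\cA'\to\End_\cB(\cM)^{op}$ is a map of free $R$-modules which is bijective modulo $\mi$. So it is an isomorphism.
\end{Remark}

\section{The fibres of a lifted cover}\label{secfibres}

\begin{Theorem}\label{fibres}
Let $M$ be a $2$-rigid generator of $B$ such that $A=\End_B(M)^{op}$ has finite global dimension. Let $M_1,\dots,M_s$ represent the isomorphism classes of indecomposable summands of $M$. Let $\cB$ be a deformation of $B$ over $R$, with lifts $\cM,\cM_i,\cA$ as in Theorem \ref{lifting}. For every homomorphism from $R$ to a field $F$, the following hold.
\begin{enumerate}[(a)]
\item The algebra $F\cA$ is split, has exactly $s$ simple modules, and satisfies $\gldim F\cA\leq\gldim A$.
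\item The algebra $F\cB$ is split and has at most $s$ simple modules.
\item If $F\cB$ is semisimple, then it has exactly $s$ simple modules, and the classes of $F\cM_1,\dots,F\cM_s$ form a $\mathbb Z$-basis of $K_0(F\cB)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) Put $E=F\cA$. Choose $\varepsilon_i\in\cA$ projecting onto a summand of $\cM$ isomorphic to $\cM_i$, and put $Q_i=E\varepsilon_i$. The resolution in Theorem \ref{lifting}(d) splits over $R$, so it gives a bimodule resolution of $E$. By (F1), $\gldim E\leq\gldim A$.

Tensoring this resolution with an $E$-module $Y$ resolves $Y$ by direct sums of the modules $Q_i\otimes_F\varepsilon_jY$. Hence the classes $[Q_i]$ generate the Grothendieck group $K_0(E)$ of all $E$-modules. This group carries the Euler form $\langle X,Y\rangle=\sum_j(-1)^j\dim_F\Ext^j_E(X,Y)$, and
\[
\langle Q_i,Q_j\rangle=\dim_F\varepsilon_iE\varepsilon_j=\operatorname{rank}_R\varepsilon_i\cA\varepsilon_j=\dim_k\varepsilon_iA\varepsilon_j .
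\]
This is the Cartan matrix of $A$, which has determinant $\pm1$ by (F3). So the $[Q_i]$ are linearly independent. They form a basis of $K_0(E)$, and the Euler form is unimodular. In particular, $E$ has $s$ simple modules $L_1,\dots,L_s$.

Let $P_i$ be the projective cover of $L_i$. As $\gldim E<\infty$, both the $[L_i]$ and the $[P_i]$ are bases of $K_0(E)$. The matrix
\[
\langle P_i,L_j\rangle=\delta_{ij}\dim_F\End_E(L_i)
\]
therefore has determinant $\pm1$. Thus $\End_E(L_i)=F$ for all $i$.

(b) The module $F\cM$ is a generator with $\End_{F\cB}(F\cM)^{op}=E$. So $F\cB$ is Morita equivalent to $eEe$ for an idempotent $e\in E$. The semisimple quotient of $eEe$ is a corner of that of $E$, and (b) follows from (a).

(c) If $F\cB$ is semisimple, then $F\cM$ is a progenerator. The equivalence $\Hom_{F\cB}(F\cM,-)$ sends $F\cM_i$ to $Q_i$, and the $[Q_i]$ form a basis.
\end{proof}

\begin{Cor}\label{nonsplit}
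If some deformation of $B$ has a non-split fibre, then $B$ has no $2$-rigid generator whose endomorphism algebra has finite global dimension. In particular, $\rigdim B\leq3$. If some deformation of $B$ has a semisimple fibre, then all resolutions of dominant dimension at least four have the same number of simple modules.
\end{Cor}

\begin{Example}
Let $B$ be an Ariki--Koike algebra with generators $T_0,\dots,T_{n-1}$, where $(T_i-q)(T_i+1)=0$ for $i\geq1$ and $\prod_j(T_0-u_j)=0$. Suppose that $u_1=u_2$. Replace the factor $(T_0-u_1)^2$ by $(T_0-u_1)^2-t$. This gives a deformation over $k[[t]]$: freeness can be checked over $k[[t^{1/2}]]$, where it is the basis theorem of \cite{AK}. Sending $T_i$ to $q$ for $i\geq1$ and $T_0$ to $u_1+t^{1/2}$ maps the generic fibre onto the quadratic extension $k((t^{1/2}))$ of $k((t))$. So this fibre is not split, and $\rigdim B\leq3$.
\end{Example}

\section{Rigidity dimension in families}\label{secopen}

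We first show that a resolution is certified by finitely many polynomial identities.

\begin{Lemma}\label{spread}
Let $\cB$ be a family of algebras over a Noetherian subring $R$ of an algebraically closed field $\Omega$. Suppose that $\rigdim\Omega\cB\geq n+2$, where $n\geq1$. Then there is a finitely generated $R$-subalgebra $S\subseteq\Omega$ such that $\rigdim F\cB\geq n+2$ for every homomorphism from $S$ to an algebraically closed field $F$.
\end{Lemma}
\begin{proof}
Put $B=\Omega\cB$. Let $M$ be an $n$-rigid generator-cogenerator such that $A=\End_B(M)^{op}$ has finite global dimension $g$. Choose the following data.
\begin{enumerate}[(i)]
\item Maps $B\to M^r\to B$ and $DB\to M^r\to DB$ composing to the identities.
\item An exact sequence $U_{n+1}\to\dots\to U_0\to M\to0$ with $U_i$ free over $B$. Then
\[
0\to A\to\Hom_B(U_0,M)\to\dots\to\Hom_B(U_{n+1},M)
\]
is exact as well.
\item An exact sequence $T_{g+1}\xrightarrow{\partial}T_g\to\dots\to T_0\to A\to0$ with $T_i$ free $A$-bimodules, and a bimodule map $h\colon T_g\to T_{g+1}$ with $\partial h\partial=\partial$. Such an $h$ exists because the cokernel of $\partial$ is projective by (F2).
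\end{enumerate}
A complex of vector spaces $V'\xrightarrow{a}V\xrightarrow{b}V''$ is exact if and only if there are linear maps $a',b'$ with $aa'+b'b=\mathrm{id}_V$. Choose such maps at every place where exactness is asserted in (ii) and (iii).

Fix bases of $M$ and $A$, and use an $R$-basis of $\cB$ as a basis of $B$. Let $S$ be generated over $R$ by the structure constants of $A$, those of the actions of $B$ and $A$ on $M$, and the matrix entries of all the chosen maps. The algebra and module axioms, the linearity of the maps and all the displayed relations are polynomial identities in these elements. They survive every homomorphism $S\to F$.

We obtain an $F\cB$-module $M_F$ and an algebra $A_F$ acting on it. By (i), $M_F$ is a generator-cogenerator. By (ii), it is $n$-rigid with $\End(M_F)^{op}=A_F$. By (iii), the cokernel of the specialisation of $\partial$ is a projective bimodule. So $\gldim A_F\leq g$ by (F1).
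\end{proof}

\begin{Cor}\label{fieldext}
For an extension $k\subseteq\Omega$ of algebraically closed fields, $\rigdim B=\rigdim\Omega B$.
\end{Cor}
\begin{proof}
Both sides are at least $2$. A resolution of $B$ extends to one of $\Omega B$ with the same dominant dimension, by (F1) and (F2). For the other inequality, apply Lemma \ref{spread} with $R=k$. By the Nullstellensatz there is a $k$-algebra homomorphism $S\to k$.
\end{proof}

For $\pri\in\Spec R$, let $\bar\kappa(\pri)$ be an algebraic closure of the residue field at $\pri$, and put $r(\pri)=\rigdim\bar\kappa(\pri)\cB$.

\begin{Theorem}\label{open}
Let $\cB$ be a family of algebras over a commutative Noetherian ring $R$. For every integer $n\geq4$, the set $U_n=\{\pri\in\Spec R\mid r(\pri)\geq n\}$ is open.
\end{Theorem}
\begin{proof}
\emph{Step 1: if $\qri\subseteq\pri$ and $\pri\in U_n$, then $\qri\in U_n$.} By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, there is a flat local homomorphism $R_\pri\to R'$, where $R'$ is a complete local Noetherian ring with residue field $\bar\kappa(\pri)$. It is faithfully flat, so some prime $\qri'$ of $R'$ lies over $\qri$.

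The family $R'\cB$ is a deformation of $\bar\kappa(\pri)\cB$. The latter has a resolution given by an $(n-2)$-rigid generator-cogenerator, and $n-2\geq2$. Theorems \ref{lifting} and \ref{fibres}(a) give a resolution of $\bar\kappa(\qri')\cB$ of dominant dimension at least $n$. Hence $\qri\in U_n$ by Corollary \ref{fieldext}.

\emph{Step 2: if $\pri\in U_n$, then $U_n$ contains a non-empty open subset of $V(\pri)$.} Apply Lemma \ref{spread} to the inclusion $R/\pri\subseteq\bar\kappa(\pri)$. By Chevalley's theorem, the image of $\Spec S\to\Spec R/\pri$ contains a non-empty open set. Every point of this image lies in $U_n$, by the lemma and Corollary \ref{fieldext}.

\emph{Step 3.} Let $Z$ be the closure of the complement of $U_n$, and let $\eta$ be the generic point of an irreducible component of $Z$. If $\eta\in U_n$, then Step 2 gives a non-empty open subset of $Z$ inside $U_n$. This is impossible, since the complement of $U_n$ is dense in $Z$. So $\eta\notin U_n$. By Step 1, the whole component is disjoint from $U_n$. Thus $Z$ is the complement of $U_n$.
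\end{proof}

\begin{Theorem}\label{uniform}
Fix $d\geq2$. The following are equivalent.
\begin{enumerate}[(i)]
\item Every non-semisimple algebra of dimension $d$ over an algebraically closed field has finite rigidity dimension.
\item There is an integer $N$ such that all these algebras have rigidity dimension at most $N$.
\item There is an integer $N$ such that $\rigdim B\leq N$ for every prime $p$ and every non-semisimple $\overline{\mathbb F}_p$-algebra $B$ of dimension $d$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $R$ be the quotient of the polynomial ring over $\mathbb Z$ in the structure constants of a multiplication and a unit on $\mathbb Z^d$ by the associativity and unit relations. Let $\cB$ be the tautological family over $R$. Every algebra of dimension $d$ over an algebraically closed field is a scalar extension of some $\bar\kappa(\pri)\cB$. By Corollary \ref{fieldext}, it suffices to consider these fibres.

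Separability is an open condition, so the primes with non-semisimple geometric fibre form a closed set $Z$. Let $\eta_1,\dots,\eta_t$ be the generic points of its irreducible components.

Assume (i), and put $N=\max\{3,r(\eta_1),\dots,r(\eta_t)\}$. The open set $U_{N+1}$ contains no $\eta_i$, so it does not meet $Z$. This proves (ii). Clearly (ii) implies (i) and (iii).

Assume (iii), where we may take $N\geq3$. Suppose that the locally closed set $U_{N+1}\cap Z$ is non-empty. Since $R$ is finitely generated over $\mathbb Z$, this set contains a point with finite residue field. That contradicts (iii), so (ii) holds.
\end{proof}

The proof shows that, in each dimension, the finiteness problem depends only on the finitely many algebras $\bar\kappa(\eta_i)\cB$.

\section{Applications}\label{secapp}

\subsection{Quasi-hereditary covers}

Recall from \cite{Ro} that a quasi-hereditary cover is \textbf{$i$-faithful} if the Schur functor preserves $\Ext^j$, for $j\leq i$, between modules with standard filtrations. By a \textbf{duality} we mean an anti-involution fixing a complete set of primitive orthogonal idempotents.

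\begin{Theorem}\label{qh}
Let $(A,P)$ be an $i$-faithful quasi-hereditary cover of $B$. Assume either that $i\geq2$, or that $i\geq0$, $B$ is symmetric and $A$ has a duality. Let $\cB$ be a deformation of $B$ over $R$.
\begin{enumerate}[(a)]
\item The cover $(A,P)$ lifts to a split quasi-hereditary cover $(\cA,\cP)$ of $\cB$, unique up to equivalence, and every fibre of $\cB$ is split.
\item Suppose that $R$ is a discrete valuation ring with fraction field $K$ and that $K\cB$ is semisimple. Then $(\cA,\cP)$ is $(i+1)$-faithful, and its standard modules are in bijection with $\Irr(K\cB)$.
\item In the situation of (b), two such covers of $B$ which induce the same partial order on $\Irr(K\cB)$ are equivalent.
\end{enumerate}
\end{Theorem}
\begin{proof}
We first check that $M=\Hom_A(P,A)$ is $2$-rigid. This is clear if $i\geq2$. In the other case, $A$ is the endomorphism algebra of a generator over a symmetric algebra. Let $T$ be its characteristic tilting module. By \cite[Corollary 3.7 and Theorem 4.3]{FK}, $0$-faithfulness gives $\domdim T\geq2$, and $\domdim A=2\domdim T$. So $\domdim A\geq4$, as required.

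(a) Theorem \ref{lifting} gives a unique lift $\cM$, hence a cover with $\cA=\End_\cB(\cM)^{op}$ and $\cP=\Hom_\cB(\cM,\cB)$. Standard $A$-modules have no self-extensions in positive degrees. By Theorem \ref{lifting}(a), applied to the deformation $\cA$ of $A$, they lift uniquely to $\cA$-lattices. These make $\cA$ split quasi-hereditary, because this property is detected on residue fields \cite[Theorem 4.15]{Ro}. The last assertion is Theorem \ref{fibres}(b).

(b) The Schur functor of the generic fibre is an equivalence of split semisimple categories, which gives the bijection. An $i$-faithful special fibre and an $(i+1)$-faithful generic fibre give an $(i+1)$-faithful cover. This is proved in \cite[Section 5]{Cr}, and in \cite[Proposition 4.42]{Ro} for $i=0$.

(c) By (b), both lifts are $1$-faithful. Two $1$-faithful covers of $\cB$ inducing the same order on $\Irr(K\cB)$ are equivalent \cite[Theorem 4.49]{Ro}. Now reduce modulo $\mi$.
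\end{proof}

\subsection{Blocks of finite groups}

We need a lemma on resolutions with a single additional summand. It is probably known, and we include a proof.

\begin{Lemma}\label{onesummand}
Let $B$ be self-injective, and let $M=B\oplus X$ with $X$ indecomposable and non-projective. If $A=\End_B(M)^{op}$ has finite global dimension, then $\gldim A=\domdim A$.
\end{Lemma}
\begin{proof}
Let $e\in A$ be the projection onto $B$, and let $L$ be the unique simple $A$-module with $eL=0$. The module $Ae$ is projective-injective, with $\add Ae=\add D(eA)$. So $\operatorname{RHom}_A(L,Ae)=0$, and the injective hull of $L$ is the only indecomposable injective module that can fail to be projective.

Put $Y=\operatorname{RHom}_A(L,A)$. This is a non-zero bounded complex, and its cohomology consists of modules over the local algebra $A/AeA$. Let $a\leq b$ be the lowest and highest degrees of its cohomology. Then
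\[
\Hom(Y,Y[a-b])=\Hom(H^b(Y),H^a(Y))\neq0,
\]
since any two non-zero modules over a local algebra admit a non-zero homomorphism. But $\operatorname{RHom}_A(-,A)$ is a duality of bounded derived categories, so $Y$ has no negative self-extensions. Hence $a=b$.

In the minimal injective resolution of $A$, the injective hull of $L$ therefore occurs only in degree $b$. As $A$ is not semisimple, the last term of this resolution lies in degree $\gldim A>0$, and by minimality it has no projective summand. So $\gldim A=b=\domdim A$.
\end{proof}

Let $k$ have characteristic $p>0$. An ordinary character of a finite group is \textbf{$p$-rational} if its values lie in a cyclotomic field generated by a root of unity of order prime to $p$.

\begin{Theorem}\label{blocks}
Let $B$ be a block of $kG$ with defect group $Q\neq1$, and let $A=\End_B(M)^{op}$ be a resolution with $\domdim A\geq4$.
\begin{enumerate}[(a)]
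\item Every $\chi\in\Irr(B)$ is $p$-rational.
\item Every $u\in Q$ is conjugate in $G$ to all generators of $\langle u\rangle$.
\item The module $M$ has exactly $\mathsf k(B)$ isomorphism classes of indecomposable summands. They lift to lattices over the Witt ring $W(k)$, and the characters of these lattices form a basis of $\mathbb Z\Irr(B)$.
\item If $\mathsf k(B)-\ell(B)=1$, then $Q$ is cyclic or generalised quaternion.
\end{enumerate}
\end{Theorem}
\begin{proof}
The block $B$ lifts to a block $\cB$ of $W(k)G$, which is a deformation of $B$. Let $K$ be the fraction field of $W(k)$. The algebra $K\cB$ is semisimple, and it is split by Theorem \ref{fibres}(b). So (c) is Theorem \ref{fibres}(c).

(a) All $\chi\in\Irr(B)$ take values in $K$. The field $K$ contains the roots of unity of order prime to $p$. Adjoining a primitive $p^j$-th root of unity gives a totally ramified extension with Galois group $(\mathbb Z/p^j)^\times$. Hence each $\chi$ is fixed by every cyclotomic automorphism that fixes the roots of unity of order prime to $p$.

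(b) Let $v$ generate $\langle u\rangle$. By (a), $\chi(v)=\chi(u)$ for all $\chi\in\Irr(B)$. We use two standard consequences of Brauer's second main theorem \cite[Chapter 5]{Na}. First, $\sum_{\chi\in\Irr(B)}\chi(u)\overline{\chi(v)}=0$ if the $p$-elements $u,v$ are not conjugate. Second, some $\chi\in\Irr(B)$ is non-zero on $u$. Indeed, since $u\in Q$, the vector $(\chi(u))_\chi$ is a non-trivial combination of linearly independent columns of generalised decomposition numbers. In our case the sum equals $\sum_\chi|\chi(u)|^2>0$, so $u$ and $v$ are conjugate.

(d) By (c), $M$ has just one non-projective indecomposable summand up to isomorphism. Lemma \ref{onesummand} gives $\gldim A=\domdim A=m+2$ with $m\geq2$. So $M$ is maximal $m$-orthogonal \cite[Theorem 0.2]{Iy}. All modules over a self-injective algebra with such a module have complexity at most one \cite{EH}. The largest complexity of a $B$-module is the $p$-rank of $Q$. So $Q$ has $p$-rank one.
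\end{proof}

Since $\mathsf k(B)>\ell(B)$ for a block of positive defect, this proves the last theorem of the introduction.

\begin{Cor}\label{groups}
We have $\rigdim kG\leq3$ in each of the following cases.
\begin{enumerate}[(a)]
\item $G$ has odd order divisible by $p$.
\item $G=\operatorname{GL}_n(q)$, where $p$ is odd, $p$ divides $|G|$, $p\nmid q$, and $q$ does not generate $(\mathbb Z/p^2)^\times$.
\item $G=\mathbb F_q\rtimes\mathbb F_q^\times$, where $q=p^f$ and $f\geq2$.
\end{enumerate}
\end{Cor}
\begin{proof}
The rigidity dimension of a product is the minimum over the factors \cite{CFKKY}. So it suffices to treat the principal block, whose defect groups are the Sylow $p$-subgroups.

(a) In a group of odd order, no non-trivial element is conjugate to its inverse. Apply Theorem \ref{blocks}(b).

(b) Let $e\leq n$ be the order of $q$ modulo $p$. Take a generator of the Sylow $p$-subgroup of $\mathbb F_{q^e}^\times\subseteq\operatorname{GL}_e(q)\subseteq G$, and call it $u$. It has exactly $e$ eigenvalues different from $1$. By hypothesis, $e<p-1$ or $p^2\mid q^e-1$. In both cases there are more than $e$ primitive roots of unity of the same order as $u$. So $u$ is not conjugate to all generators of $\langle u\rangle$.

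(c) The algebra $kG$ is a single block with $\mathsf k=q$ and $\ell=q-1$. Its defect group is elementary abelian of rank $f\geq2$. Apply Theorem \ref{blocks}(d).
\end{proof}

\begin{Example}
The bound $3$ is attained. Let $p=7$ and let $G$ be the non-abelian group of order $21$. Then $kG$ is a self-injective Nakayama algebra with $n=3$ simple modules and Loewy length $l=7$. By \cite[Theorem 5.1]{DI}, such an algebra has a $d$-cluster tilting module whenever $l(d-1)+2$ divides $n\gcd(d+1,2(l-1))$. For $d=2$ both numbers equal $9$. So $kG$ has a resolution of dominant dimension $3$, and $\rigdim kG=3$ by Corollary \ref{groups}(a).

The generic fibre of $W(k)G$ is not split, because the characters of degree three involve $\sqrt{-7}$. Hence $2$-rigidity cannot be weakened to $1$-rigidity in Theorem \ref{fibres}(b).
\end{Example}

\end{document}
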